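\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{otherthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Codimension one quotient dynamics]{A short proof of Bohnet's theorem on codimension one partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a partially hyperbolic $C^1$-diffeomorphism with an invariant uniformly compact center foliation and an oriented one-dimensional unstable bundle. Bohnet proved that the map induced on the space of center leaves is conjugate to a hyperbolic toral automorphism. We give a short proof. Suitably parametrized, the unstable leaves are the orbits of a flow whose closure is a compact abelian group, and this group is the leaf space. The proof uses no shadowing, spectral decomposition, structural stability, absolute continuity or universal cover.
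\end{abstract}
\maketitle

\section{Introduction}

This article gives an elementary proof of the classification of partially hyperbolic systems with a uniformly compact center foliation and one unstable direction. Let $M$ be a closed connected Riemannian manifold. A $C^1$-diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if $df$ preserves a splitting $TM=E^s\oplus E^c\oplus E^u$ such that
$$\|df(v^s)\|<\|df(v^c)\|<\|df(v^u)\|,\qquad \|df(v^s)\|<1<\|df(v^u)\|$$
for unit vectors $v^\sigma\in E^\sigma$ at the same point. The bundles $E^s$ and $E^u$ are tangent to invariant foliations $\F^s$ and $\F^u$. We suppose that $E^c$ is tangent to an invariant foliation $\F^c$ which is \emph{uniformly compact}: its leaves are compact and their volumes are bounded. Then $f$ induces a homeomorphism $F$ of the leaf space $X=M/\F^c$.

Franks \cite{F70} and Newhouse \cite{N70} showed that codimension one Anosov diffeomorphisms are conjugate to toral automorphisms. Bohnet extended this to the quotient dynamics $F$, where one has to face that $X$ is not known in advance to be a manifold and that $F$ has no derivative.

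\begin{thm}[Bohnet \cite{B13}]\label{t.main}
Let $f$ be a partially hyperbolic $C^1$-diffeomorphism of a closed connected manifold $M$, with an invariant uniformly compact center foliation $\F^c$ of codimension $q$. Suppose that $E^u$ is one-dimensional and oriented. Then $M/\F^c$ is homeomorphic to $\T^q$, and $F$ is topologically conjugate to a hyperbolic automorphism of $\T^q$.
\end{thm}

Our proof has three steps.
\begin{enumerate}
\item \emph{Global holonomy}: center stable holonomy cannot carry an unstable arc onto a proper part of itself. We deduce that center stable leaves are dense and that holonomy maps are defined on whole unstable leaves (Theorem~\ref{t.holonomy}).
\item \emph{The unstable flow}: H\"older's theorem then gives a flow $\phi_t$ along $\F^u$ with $f\phi_t=\phi_{\lambda t}f$, and a time $a>0$ for which $\phi_a$ preserves every center stable leaf (Theorem~\ref{t.flow}).
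\item \emph{Compactness}: on $X$ the maps $\phi_{\lambda^na}=f^n\phi_af^{-n}$ tend to the identity exponentially fast. Expanding $t$ in base $|\lambda|$, we see that the flow has compact closure. This closure is the torus, and $F$ is affine because it normalizes the flow (Theorem~\ref{t.group}).
\end{enumerate}

\begin{rem}[What is quoted?]
We use the stable manifold theorem for center leaves, standard facts on compact foliations and H\"older's theorem on free actions, all stated in Section~\ref{s.background}, as well as Pontryagin duality. No result of \cite{B13} or of its companion \cite{BB16} is assumed, and neither is the Franks--Newhouse theorem. For $E^c=0$ the argument reproves the latter when $E^u$ is oriented.
\end{rem}

\textbf{Related work:} the proof in \cite{B13} rests on dynamical coherence, shadowing and structural stability, established by Bohnet and Bonatti \cite{BB16}. It proves a spectral decomposition, transitivity and triviality of the center holonomy, constructs a Margulis measure for a smooth perturbation of $f$, and builds the conjugacy on the universal cover. Its model is Hiraide's proof \cite{H01} of the Franks--Newhouse theorem, which Gogolev \cite{G11} also adapted to obtain special cases of Theorem~\ref{t.main}. Nekrashevych \cite{Nek} classified connected, locally connected codimension one Smale spaces by means of a general theorem on coverings with virtually nilpotent deck group. De Martino and Martinchich \cite{DMM} showed that the volume bound in Theorem~\ref{t.main} is automatic for dynamically coherent $f$.

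Several ideas below are borrowed. Steps (1) and (2) are a direct treatment, in our situation, of the theory of codimension one foliations without holonomy \cite{S65,I74,HH83}; see \cite{Z22} for another use of that theory in partial hyperbolicity. The observation that wide gaps start on finitely many plaques (Lemma~\ref{l.minimal}) comes from Hiraide's argument, as used in \cite{B13}. Lemma~\ref{l.center}(b) combines two arguments found in \cite{G11}. Uniformly expanded unstable flows were studied by Marcus \cite{M75}, and the summation in step (3) resembles the construction of eigenfunctions of substitutions \cite{H86}. We have not found step (3) used elsewhere to obtain the torus and the conjugacy.

\medskip
\textbf{Organization:} Section~\ref{s.background} collects the background, including a short proof of dynamical coherence. Sections~\ref{s.holonomy}, \ref{s.flow} and~\ref{s.torus} carry out the three steps in order.

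\section{Background}\label{s.background}

Throughout, $f$ satisfies the hypotheses of Theorem~\ref{t.main}. It may reverse the orientation of $E^u$. Foliations are continuous, with $C^1$ leaves tangent to a continuous bundle. We write $L^\sigma(x)$ for the leaf of $\F^\sigma$ through $x$, $d^\sigma$ for the distance inside leaves, and $L^\sigma_r(x)$ for the open $d^\sigma$-ball. Unstable leaves are lines, ordered by the orientation. Fix $\kappa<1$ bounding the norms of $df|_{E^s}$ and $df^{-1}|_{E^u}$.

\subsection{Uniformly compact foliations}
Let $\pi:M\to X$ be the projection, and let $\rho(x,y)$ be the Hausdorff distance between $L^c(x)$ and $L^c(y)$. We use three standard facts.
\begin{itemize}
\item[(C1)] The $d^c$-diameters of the center leaves are bounded by some $R_0$. Indeed, unit balls in leaves have volume bounded from below.
\item[(C2)] The function $\rho$ is continuous on $M\times M$. It defines a metric, also written $\rho$, for the quotient topology of $X$ \cite{E76}. So $X$ is a compact connected metric space.
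\item[(C3)] Some center leaf has trivial holonomy \cite{EMT77}, and by Reeb stability such a leaf has a saturated product neighborhood \cite[Section 2.4]{CC00}. So some open subset of $X$ is homeomorphic to $\R^q$.
\end{itemize}

\subsection{Dynamical coherence}
We quote the stable manifold theorem in the following form, which holds in all dimensions.

\begin{otherthm}[{\cite[Theorem 6.1]{HPS77}, see also \cite[Proposition 3.1]{G11}}]
For small $r>0$ and all $x\in M$, the set $P(x)=\bigcup_{z\in L^c_r(x)}L^s_r(z)$ is a $C^1$ disk, everywhere tangent to $E^s\oplus E^c$.
\end{otherthm}

The next result is \cite[Theorem 1]{BB16}. We include a proof, which does not use the dimension of $E^u$.

\begin{prop}\label{p.coherence}
There is an invariant foliation $\F^{cs}$ tangent to $E^s\oplus E^c$ and subfoliated by $\F^s$ and $\F^c$. Likewise there is an invariant foliation $\F^{cu}$ tangent to $E^c\oplus E^u$ and subfoliated by $\F^c$ and $\F^u$.
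\end{prop}

\begin{proof}[Proof of Proposition~\ref{p.coherence}]
Let $y_t$, $0\le t\le1$, be a short center path with $y_0\in P(x)$. Project it along local unstable leaves to a path $z_t$ in $P(x)$ with $z_0=y_0$. We claim that $y_1=z_1$.

Choose $n_j\to\infty$ such that $f^{n_j}L^c(x)$ converges in $X$ to a leaf $C$. By (C2), $\rho(f^nw,f^nx)\to0$ uniformly in $w\in P(x)$. Hence the center leaves of $f^{n_j}y_t$ and $f^{n_j}z_t$ converge to $C$, uniformly in $t$. Since $C$ is a compact submanifold and $TC\cap E^u=0$, there is a small $\ell>0$ such that no two points of $C$ are at unstable distance $\ell$. If $y_1\ne z_1$, then for large $j$ the distance $d^u(f^{n_j}y_t,f^{n_j}z_t)$ is $0$ at $t=0$ and exceeds $\ell$ at $t=1$. So it equals $\ell$ at some $t_j$. A limit of these pairs consists of two points of $C$ at unstable distance $\ell$. This contradiction proves the claim.

Thus $P(x)$ contains a center neighborhood of each of its points $y$, and so it agrees with $P(y)$ near $y$. Two of these disks therefore agree near any common point. In a small smooth chart they are graphs which are equal or disjoint and depend continuously on $x$, so they are the plaques of a foliation $\F^{cs}$. It is invariant because $fP(x)$ agrees with $P(fx)$ near $fx$. For $\F^{cu}$, use $f^{-1}$.
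\end{proof}

We need two consequences.

\begin{lemma}\label{l.center}
\textup{(a)} For every $R$ there is $c$ such that $d^{cs}(x,y)\le R$ implies $\rho(f^nx,f^ny)\le c\kappa^n$ for all $n\ge0$.

\textup{(b)} A center leaf and an unstable leaf have at most one common point.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.center}]
Let $\sigma\in\{s,u\}$. Join two points $x,x'$ of a center leaf by a center path of length at most $R_0$, and take the holonomy of $\F^c$ along it inside $L^{c\sigma}(x)$. As the length is bounded, there is $\delta>0$, independent of $x$ and $x'$, for which this gives a map
\begin{equation}\label{e.lift}
L^\sigma_\delta(x)\longrightarrow L^\sigma_1(x'),\qquad x\mapsto x',
\end{equation}
keeping every point on its center leaf. For $\sigma=u$ it is strictly increasing, since $E^u$ is oriented.

(a) If $d^s(x,y)<\delta$, then by \eqref{e.lift} every point of $L^c(x)$ is within stable distance $1$ of $L^c(y)$, and conversely. Hence $\rho(f^nx,f^ny)\le\kappa^n$. Two points with $d^{cs}(x,y)\le R$ are joined by a bounded number of such stable steps and of steps inside center leaves.

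(b) Let $C$ be a center leaf and $W$ an unstable leaf. For large $n$, the map $f^{-n}$ sends a given finite subset of $C\cap W$ into a very short unstable segment. The image points are then the centers of disjoint balls of a fixed radius in $f^{-n}C$. By the volume bound, $C\cap W$ is finite.

Suppose it contains points $x<y$. After applying an even negative iterate we may assume $d^u(x,y)<\delta$. Let $x'$ be the largest point of $C\cap W$. Then \eqref{e.lift} sends $y$ to a point of $C\cap W$ above $x'$, a contradiction.
\end{proof}

\subsection{Free actions on the line}

\begin{otherthm}[{H\"older, see \cite[Section 2.2.4]{N11}}]
Let $\Gamma$ be a group of increasing homeomorphisms of $\R$ acting freely. There is an injective homomorphism $\tau:\Gamma\to\R$ such that $\tau(g)>0$ if and only if $g(0)>0$.
\end{otherthm}

Suppose in addition that the orbit of $0$ is dense. Then $\Gamma$ is not cyclic, so $\tau(\Gamma)$ is dense. The map $g(0)\mapsto\tau(g)$ is an increasing bijection between dense subsets of $\R$. It extends to a homeomorphism, which \emph{conjugates $\Gamma$ to a dense group of translations}.

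\section{Global center stable holonomy}\label{s.holonomy}

A \emph{$cs$-path} is a path inside a leaf of $\F^{cs}$. In this section we prove:

\begin{thm}[Global holonomy]\label{t.holonomy}
Every leaf of $\F^{cs}$ is dense. The holonomy of $\F^{cs}$ along any $cs$-path from $x$ to $y$ is defined on all of $L^u(x)$ and is an increasing homeomorphism onto $L^u(y)$. If it has a fixed point, it is the identity.
\end{thm}

\subsection{Boxes and slides}
An \emph{arc} is a segment $J=[x,y]$, $x<y$, of an unstable leaf. A \emph{box} is an open set with coordinates $D\times(-1,1)$, where $D$ is an open disk, whose \emph{plaques} $D\times\{t\}$ lie in leaves of $\F^{cs}$ and whose \emph{verticals} $\{z\}\times(-1,1)$ lie in leaves of $\F^u$. We require the plaques to have bounded $d^{cs}$-diameter. By transversality every arc lies in a box.

Fix a cover $\B$ of $M$ by $k$ boxes whose verticals are shorter than $1/2$. Taking a box around the midpoint of an arc, we see:
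\begin{itemize}
\item[(B)] Every arc of length $1$ contains in its interior a whole vertical of a box of $\B$.
\end{itemize}

A \emph{slide} of an arc $J$ is a continuous family $h_t:J\to M$, $0\le t\le1$, of homeomorphisms onto arcs, starting from the inclusion, in which every point follows a $cs$-path. Locally it moves the arc along the plaques of a box. So the maps $h_t$ are increasing, and they are determined by the path $\gamma$ of any one point. We say that $J$ \emph{slides along} $\gamma$, and we call $h_1$ a \emph{holonomy map} and $h_1(J)$ a \emph{copy} of $J$. Slides can be reversed, concatenated, restricted to subarcs and mapped by $f$. We record three elementary facts.
\begin{itemize}
\item[(S1)] Given $R,\epsilon>0$, every sufficiently short arc slides along every $cs$-path of length at most $R$ starting in it, and the resulting copy is shorter than $\epsilon$.
\item[(S2)] The $cs$-paths uniformly close to a given one have their two endpoints at bounded $d^{cs}$-distance.
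\item[(S3)] If the copies of $J$ have bounded length, then $J$ slides along every $cs$-path $\gamma$ starting in $J$.
\end{itemize}
The first two hold because the paths in question run through a bounded chain of boxes. For the third, let $\ell$ bound the lengths and suppose that $J$ slides along $\gamma|_{[0,t]}$ for all $t<t_0$. Take a box containing the arc of length $4\ell$ centered at $\gamma(t_0)$. For $t$ near $t_0$ the copy at time $t$ lies in this box, and there the slide continues through $t_0$.

\subsection{Proof of Theorem~\ref{t.holonomy}}

\begin{lemma}\label{l.nested}
\textup{(a)} A holonomy map with a fixed point is the identity.

\textup{(b)} If one copy of an arc contains another, the two are equal.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.nested}]
(a) Otherwise some fixed point of the holonomy map $h$ is a limit of points $y_j\neq h(y_j)$. The arcs $I_j$ between $y_j$ and $h(y_j)$ have lengths tending to $0$, and $d^{cs}(y_j,h(y_j))$ is bounded by (S2). Let $n_j$ be the first time at which $f^{n_j}I_j$ has length at least $1$. Then $n_j\to\infty$, and these lengths are bounded, so a subsequence of $f^{n_j}I_j$ converges to an arc. By Lemma~\ref{l.center}(a) its two endpoints are on the same center leaf. This contradicts Lemma~\ref{l.center}(b).

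(b) A holonomy map from the larger copy onto the smaller has a fixed point by the intermediate value theorem. Now apply (a).
\end{proof}

\begin{lemma}\label{l.minimal}
Every leaf of $\F^{cs}$ is dense, and hence meets every arc.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.minimal}]
Suppose that the closure $K$ of a leaf is not $M$. The set $K$ is a union of leaves, and some box meets both $K$ and its complement. So there is an arc $J$ meeting $K$ exactly in one endpoint $p$. Reversing the orientation if necessary, we assume that $p$ is the lower endpoint. Every copy of $J$ then meets $K$ exactly in its lower endpoint, which lies in $L^{cs}(p)$.

Let $Z$ be the set of $z\in L^{cs}(p)$ such that the arc of length $1$ with lower endpoint $z$ meets $K$ only in $z$. In a box of $\B$, a point of $Z$ has no plaque of $K$ above it, so $Z$ meets at most one plaque of this box. Hence $Z$ is bounded in $L^{cs}(p)$. By (S1) we may shorten $J$, keeping $p$, so that each $z\in Z$ is the lower endpoint of a copy $J_z$ shorter than $1$.

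Consider any copy of $J$, with lower endpoint $z$. If $z\notin Z$, it is shorter than $1$, because it meets $K$ only in $z$. If $z\in Z$, it equals $J_z$ by Lemma~\ref{l.nested}(b). So all copies are shorter than $1$, and (S3) applies to $J$.

For large $n$ the arc $f^nJ$ is longer than $k+1$. By (B) it contains two verticals of one box, and hence two points of one leaf of $\F^{cs}$. So $J$ also contains points $y_1<y_2$ of one leaf, and $y_1\ne p$ because $y_2\notin K$. Slide $[p,y_1]$ along a $cs$-path from $y_1$ to $y_2$. The resulting copy has upper endpoint $y_2$ and meets $K$ exactly in its lower endpoint. It is therefore $[p,y_2]$, which contradicts Lemma~\ref{l.nested}(b).
\end{proof}

\begin{lemma}\label{l.bounded}
The copies of any given arc have bounded length.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.bounded}]
Let $x\in M$. The leaf $L^{cs}(x)$ meets every box of $\B$. By (S1), some arc $I$ with $x$ in its interior has a copy in each of these boxes, and hence in each of their verticals. By (B), every arc of length $1$ contains a copy of every subarc $I'\subset I$. By Lemma~\ref{l.nested}(b), no copy of $I'$ is longer than $1$. By compactness, any arc is a finite union of such arcs $I'$.
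\end{proof}

By Lemma~\ref{l.bounded} and (S3), every arc containing $x$ slides along a given $cs$-path from $x$ to $y$. These slides are compatible and define an increasing continuous map $L^u(x)\to L^u(y)$. The reversed path gives its inverse. Together with Lemmas~\ref{l.nested}(a) and~\ref{l.minimal}, this proves Theorem~\ref{t.holonomy}.\qed

\section{The unstable flow}\label{s.flow}

From now on, holonomy maps are taken between whole unstable leaves. The time along the following flow plays the role that the Margulis measure has in \cite{B13}.

\begin{thm}[Unstable flow]\label{t.flow}
There is a continuous flow $\phi_t$ on $M$, whose orbits are the unstable leaves, with the following properties.
\begin{enumerate}
\item Each $\phi_t$ permutes the leaves of $\F^{cs}$ and those of $\F^c$.
\item There is a real $\lambda$ with $|\lambda|>1$ such that $f\phi_t=\phi_{\lambda t}f$ for all $t$.
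\item There are $a,R>0$ such that $\phi_a(x)\in L^{cs}_R(x)$ for all $x\in M$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t.flow}]
Fix an unstable leaf $W$ and let $\Gamma$ be the group of holonomy maps $W\to W$. Its orbits are the intersections of $W$ with the leaves of $\F^{cs}$. By Theorem~\ref{t.holonomy} the action is free and the orbits are dense. By H\"older's theorem we can identify $W$ with $\R$ so that $\Gamma$ is a dense group of translations.

Every unstable leaf is the image of $W$ under a holonomy map $h$. Set
$$\phi_t(h(s))=h(s+t).$$
Two choices of $h$ differ by a translation of $W$. Hence $\phi_t$ is well defined and commutes with all holonomy maps. In particular, in any box we can choose the vertical coordinate so that $\phi_t$ is the vertical translation by $t$. Since every arc lies in a box, the flow is continuous.

(1) As $\phi_t$ commutes with holonomy maps, it sends $cs$-paths to $cs$-paths. It also preserves each leaf of $\F^{cu}$. So the image of a center path lies in a leaf of $\F^{cs}$ and in a leaf of $\F^{cu}$, and is therefore a center path. The same holds for the inverse $\phi_{-t}$.

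(2) Since $f$ maps slides to slides, the flow $f^{-1}\phi_tf$ also commutes with all holonomy maps. On $W$ it commutes with a dense group of translations, so it is a nontrivial continuous flow of translations. Thus $f^{-1}\phi_tf=\phi_{t/\lambda}$ for some $\lambda\ne0$, first on $W$ and then, by holonomy, everywhere. The arcs $f^n[x,\phi_1x]$ have lengths tending to infinity, and the flow crosses them in time $|\lambda|^n$. All verticals of a box are crossed in the same positive time, so (B) gives $|\lambda|^n\to\infty$.

(3) Choose $a>0$ such that the translation by $a$ belongs to $\Gamma$. Then $\phi_a(x)\in L^{cs}(x)$ for $x\in W$. Every leaf of $\F^{cs}$ meets $W$, so by (1) the map $\phi_a$ preserves every leaf. It remains to see that $d^{cs}(x,\phi_ax)$ is locally bounded on the compact manifold $M$.

Fix $x$ and a $cs$-path $\gamma$ from $x$ to $\phi_ax$. A point $y$ near $x$ is joined to some $\phi_tx$, with $t$ small, by a short path $\alpha$ in a plaque. Follow $\alpha$, then $\phi_t\circ\gamma$, then $\phi_a\circ\alpha$ backwards. This is a $cs$-path from $y$ to $\phi_ay$ which, suitably parametrized, is uniformly close to $\gamma$. Now apply (S2).
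\end{proof}

\section{The quotient dynamics is a hyperbolic toral automorphism}\label{s.torus}

The flow $\phi_t$ induces a continuous flow $\Phi_t$ on $X$, and $F\Phi_tF^{-1}=\Phi_{\lambda t}$. Let $G$ be the closure of $\{\Phi_t\}$ in the complete metric space of continuous maps $X\to X$ with the uniform distance $\rho_\infty$.

\begin{thm}[The leaf space is a torus]\label{t.group}
Under composition, $G$ is a topological group isomorphic to $\T^q$. It acts freely and transitively on $X$.
\end{thm}

\subsection{Proof of Theorem~\ref{t.group}}
The theorem is the combination of three lemmas.

\begin{lemma}\label{l.compact}
$G$ is a compact abelian group.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.compact}]
Put $\|t\|=\rho_\infty(\Phi_t,\mathrm{id})$. This function is continuous, even and subadditive, and $\rho_\infty(\Phi_t,\Phi_r)=\|t-r\|$. Let $\beta=|\lambda|$. By Theorem~\ref{t.flow} and Lemma~\ref{l.center}(a),
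$$\|\beta^na\|=\sup_{x\in M}\rho(\phi_{\lambda^na}f^nx,f^nx)=\sup_{x\in M}\rho(f^n\phi_ax,f^nx)\le c\kappa^n\qquad(n\geq0).$$
Fix $N\geq 0$ and $t\ge0$. Repeatedly subtract from $t$ the largest possible number of the form $\beta^na$ with $n\ge N$. This gives a finite expansion
$$t=r+\sum_{n\ge N}m_n\beta^na,\qquad 0\le r<\beta^Na,\quad m_n\in\Z,\quad 0\le m_n<\beta.$$
Consequently
$$\rho_\infty(\Phi_t,\Phi_r)\le\sum_{n\ge N}m_n\|\beta^na\|\le\frac{c\beta\kappa^N}{1-\kappa}.$$
The case $t\le0$ is symmetric. So the whole flow lies within $c\beta\kappa^N/(1-\kappa)$ of the compact set $\{\Phi_r:|r|\le\beta^Na\}$. As $N$ is arbitrary, the flow is totally bounded and $G$ is compact.

Composition is continuous, so $G$ is a commutative semigroup. If $\Phi_{t_j}\to g$, any limit point of $\Phi_{-t_j}$ is an inverse of $g$. Inversion is an isometry, since $\|\cdot\|$ is even.
\end{proof}

\begin{lemma}\label{l.transitive}
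$G$ acts freely and transitively on $X$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.transitive}]
Take any $k+1$ distinct points of $M$. For two of them, say $x$ and $y$, the points $f^{-n}x$ and $f^{-n}y$ lie in a common box of $\B$ for infinitely many $n\geq0$. For these $n$, some point $\phi_{t_n}f^{-n}y$ lies in the plaque of $f^{-n}x$. Applying $f^n$ and Lemma~\ref{l.center}(a), we get $\rho(x,\phi_{\lambda^nt_n}y)\to0$. The orbits of $G$ are compact, so $\pi x$ and $\pi y$ are in the same orbit.

Hence there are at most $k$ orbits. They are closed and $X$ is connected, so there is only one. Since $G$ is abelian, an element fixing one point then fixes all points.
\end{proof}

Choose $o\in X$ and identify $G$ with $X$ through the homeomorphism $g\mapsto g(o)$.

\begin{lemma}\label{l.torus}
$G$ is isomorphic to $\T^q$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.torus}]
Let $\chi:G\to\R/\Z$ be a nontrivial continuous character. Then $\chi(\Phi_t)=\omega t \bmod 1$, with $\omega\ne0$ because the flow is dense in $G$. If $\chi\circ\pi$ had a continuous lift $u:M\to\R$, then $u(\phi_tx)=u(x)+\omega t$ would be unbounded on the compact manifold $M$. So $\chi\circ\pi$ is not homotopic to a constant.

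Thus $\chi\mapsto[\chi\circ\pi]$ embeds the character group of $G$ in $[M,\R/\Z]=H^1(M;\Z)$, which is free abelian of finite rank. By Pontryagin duality $G$ is a torus. Its dimension is $q$ by (C3) and invariance of domain.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}
Since $F$ normalizes the flow, $A(g)=FgF^{-1}$ is a continuous automorphism of $G$, and $F(g(o))=A(g)(F(o))$. In additive notation on $X=\T^q$ this reads
$$F(x)=Ax+b,\qquad A\in\mathrm{GL}(q,\Z).$$
The flow is $\Phi_t(x)=x+tv$ for some $v\in\R^q$, and $Av=\lambda v$.

Let $V=\{w\in\R^q:A^nw\to0\text{ as }n\to+\infty\}$. If the forward $A$-orbit of a point of $\T^q$ tends to $0$, then from some time on its lifts nearest to the origin form an $A$-orbit in $\R^q$. So this point lies in the projection of $V$.

Let $x\in\T^q$. Every unstable leaf meets every center stable leaf, so Lemma~\ref{l.center}(a) gives a time $t$ with
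$$A^n(x+tv)=F^n(x+tv)-F^n(0)\longrightarrow0.$$
Hence the subspace $V+\R v$ projects onto $\T^q$. Countably many translates of a proper subspace cannot cover $\R^q$, so $V+\R v=\R^q$. Thus $A$ has the eigenvalue $\lambda$, and all its other eigenvalues have modulus less than $1$. In particular $A$ is hyperbolic.

Finally, $\mathrm{id}-A$ is surjective on $\T^q$, so $F$ has a fixed point. Moving the origin to this point conjugates $F$ to $A$.\qed

\begin{rem}
Two intermediate results of \cite{B13} now come out as consequences. The map $F$ is transitive because $A$ is. Also, by (C3) and Theorem~\ref{t.flow}(1), the center leaves with trivial holonomy form a nonempty open subset of $X$ invariant under $\Phi_t$. Every orbit of $\Phi_t$ is dense, so all center leaves have trivial holonomy.
\end{rem}

\end{document}
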